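# Hearing the dimension of a measure: Weyl's law for Kreĭn–Feller operators in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(\lambda)$ count the eigenvalues of $-\Delta u=\lambda u\nu$ in a planar domain. For every measure $\nu$ with a Frostman bound and an almost everywhere defined local dimension, we prove that
$$\frac{N(\lambda)}{\lambda}\longrightarrow\frac1{2\pi}\int\frac{d\nu(x)}{\dim_\nu(x)}$$
in logarithmic mean. The averaging cannot be dropped in general. We remove it under a non-lattice condition. This gives exact Weyl laws for hyperbolic Julia sets, convex cocompact limit sets and large classes of self-conformal measures with overlaps. We also extend Connes' trace theorem to fractal measures in $\mathbb R^d$, proving a conjecture of Rozenblum.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded domain and $\nu$ a Borel probability measure with compact support $X\subset\Omega$. Balls are open. We assume that for some $\alpha>0$
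$$\nu(B(x,r))\le Cr^\alpha\qquad\text{for all }x\text{ and }r>0. \tag{F}$$
This is the standard hypothesis of the theory [HLN, KN2], and it makes $H^1_0(\Omega)\to L^2(\nu)$ compact. The Kreĭn–Feller problem
$$\int_\Omega\nabla u\cdot\nabla v\,dx=\lambda\int uv\,d\nu\qquad\text{for all }v\in H_0^1(\Omega)$$
then has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Put $N(\lambda)=N_\nu(\lambda)=\#\{k:\lambda_k\le\lambda\}$. Since $N_{t\nu}(\lambda)=N_\nu(t\lambda)$, normalising the mass loses nothing.

### Previous results

**The exponent.** On an interval, Kesseböhmer and Niemann [KN1] identified the upper growth exponent of $N$ with the fixed point of the $L^q$-spectrum $\beta_\nu$. They treated higher dimensions in [KN2]. In the plane the upper exponent is always $1$, and $N(\lambda)=\lambda^{1+o(1)}$ for self-conformal measures with overlaps. So the exponent reveals nothing about a planar measure, and Kac's question becomes a question about the leading constant.

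**The order.** The estimate $N(\lambda)\asymp\lambda$ is known for self-similar measures with the open set condition [NS] and for Ahlfors regular measures [KS, RS, R]. General linear lower bounds go back to [GNY].

**The constant.** The limit of $N(\lambda)/\lambda$ per unit mass is

- $1/(4\pi)$ for sufficiently integrable densities [BS];
- $1/(2\pi)$ for length on Lipschitz curves and regular rectifiable sets [RS, R];
- $1/(2\pi(2-\gamma^2/2))$, in probability, for $\gamma$-Liouville quantum gravity [BW], after converting from the operator $-\frac12\Delta$ used there.

The recent preprint [W] obtains Weyl asymptotics for a class of self-similar measures that includes non-arithmetic Cantor dusts. Its full text was not available to me, and I claim no priority in the separated self-similar case.

For measures of fractional dimension, Rozenblum [R, §1.5] conjectured Connes measurability, a logarithmically averaged form of Weyl's law. He wrote that "there are no visible approaches to this problem at the moment".

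### New results

Let $\underline{\dim}_\nu(x)$ and $\overline{\dim}_\nu(x)$ be the lower and upper limits of $\log\nu(B(x,r))/\log r$ as $r\to0$. When they agree, write $\dim_\nu(x)$. For real $n>0$ define
$$\rho_n(x)=\sup\{r\le1:\nu(B(x,r))\le 1/n\},\qquad \tau_n=\log\frac1{\rho_n},\qquad L(n)=\int\tau_n\,d\nu .$$
We sometimes strengthen (F) to *uniform perfectness*:
$$\nu(B(x,r))\le C(r/R)^\alpha\,\nu(B(x,R))\qquad\text{for all }x\text{ and }0<r\le R\le1. \tag{U}$$
No doubling condition is assumed. Finally, put
$$I(\Lambda)=\int_0^\Lambda\frac{N(\lambda)}{\lambda}\,\frac{d\lambda}{\lambda}.$$

**Theorem A.** *Under* (F), *for all large $\Lambda$,*
$$L(\Lambda/\log\Lambda)-C\le 2\pi I(\Lambda)\le L(\Lambda\log^2\Lambda)+C. \tag{1}$$
*Hence $I(\Lambda)/\log\Lambda$ converges if and only if $L(n)/\log n$ does. If $\dim_\nu(x)$ exists $\nu$-almost everywhere, then*
$$\lim_{\Lambda\to\infty}\frac1{\log\Lambda}\int_0^\Lambda\frac{N(\lambda)}{\lambda}\,\frac{d\lambda}{\lambda}=\frac1{2\pi}\int\frac{d\nu(x)}{\dim_\nu(x)}. \tag{2}$$
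*Under* (U) *we have $2\pi I(\Lambda)=L(\Lambda)+O(1)$ and $N(\lambda)\asymp\lambda$.*

Thus the spectrum determines the dimension of every exact-dimensional probability measure satisfying (F). The three constants listed above are the cases of dimension $2$, $1$ and $2-\gamma^2/2$.

The Liouville measure almost surely satisfies (F) on compact sets and has exact dimension $2-\gamma^2/2$ [GRV, RV]. So (2) holds almost surely for its compact restrictions, and the constant of [BW] has a deterministic explanation.

If $\beta_\nu$ is differentiable at $1$, then $\dim_\nu(x)=|\beta_\nu'(1)|$ almost everywhere [He]. In the plane, therefore, the zero of the $L^q$-spectrum gives the exponent, and the slope at that zero gives the constant.

To remove the averaging we adapt Krieger's ratio set [Kr]. A *conformal* map is an injective holomorphic or antiholomorphic map.

**Definition.** A number $a>0$ is an *essential ratio* of $\nu$ if the following holds for every $\varepsilon>0$ and every Borel $E\subset X$ with $\nu(E)>0$. There are a compact $F\subset E$ with $\nu(F)>0$ and a conformal map $f$ defined near $F$ such that $f(F)\subset E$ and
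$$e^{-\varepsilon}a\,\nu(A)\le\nu(f(A))\le e^{\varepsilon}a\,\nu(A)\qquad\text{for all Borel }A\subset F.$$
We call $\nu$ *non-lattice* if its essential ratios generate a dense subgroup of $(0,\infty)$.

**Theorem B.** *Let $\nu$ be non-lattice and satisfy* (U), *and let $\delta>0$. Then*
$$N(\lambda)\sim\frac{\lambda}{2\pi\delta} \tag{3}$$
*if and only if*
$$\limsup_{n\to\infty}\big|L(e^Tn)-L(n)-T/\delta\big|=o(T)\qquad(T\to\infty). \tag{D}$$

For the applications, let $U$ be a bounded domain. Let $f_i$ be finitely many contractions of $\overline U$ into $U$, each conformal near $\overline U$. Given positive probabilities $p_i$, the *self-conformal measure* is the probability measure with $\nu=\sum_ip_i\,(f_i)_*\nu$. We assume that it is not a point mass. It has an exact dimension $\dim\nu$ by [FH]. Put
$$H=-\sum_i p_i\log p_i,\qquad \chi=-\sum_i p_i\int\log|f_i'|\,d\nu .$$

**Theorem C.**

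**(a)** *Every self-conformal measure, with arbitrary overlaps, satisfies* (U), *and satisfies* (D) *with $\delta=\dim\nu$. In particular $N(\lambda)\asymp\lambda$, and the limit in* (2) *is $1/(2\pi\dim\nu)$.*

**(b)** *Such a measure satisfies $N(\lambda)\sim\lambda/(2\pi\dim\nu)$ in each of the following cases:*

- *$\dim\nu=H/\chi$, and the numbers $\log p_i$ lie in no discrete subgroup of $\mathbb R$;*
- *$\nu$ is absolutely continuous with respect to area, or to length on a line.*

**(c)** *Let $X\subset\Omega$ be the Julia set of a hyperbolic rational map of degree at least $2$, or the limit set of a non-elementary convex cocompact Kleinian group. Let $\delta=\dim_HX$. Then the eigenvalues for the measure $\mathcal H^\delta|_X$ satisfy*
$$\lambda_k\sim\frac{2\pi\delta}{\mathcal H^\delta(X)}\,k .$$

**(d)** *There is an Ahlfors regular self-similar measure for which $N(\lambda)/\lambda$ does not converge.*

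The condition $\dim\nu=H/\chi$ allows overlaps. By [Ho], it holds for exponentially separated systems of similarities with $H/\chi\le2$ whose linear parts have no common invariant line. For self-conformal measures outside (b), we do not decide in general whether (3) holds.

The averaged law extends to operators of critical order in every dimension. For a compact operator $T$, let $s_k(T)$ be its singular values and put $S_k(T)=s_1(T)+\dots+s_k(T)$. The Dixmier–Macaev ideal $\mathcal M$ is defined by the norm
$$\|T\|_{\mathcal M}=\sup_k\frac{S_k(T)}{\log(1+k)}.$$

**Theorem D.** *Let $\nu$ be a compactly supported probability measure on $\mathbb R^d$ that satisfies* (F) *and has a local dimension almost everywhere. Let $\mathfrak A$ be either $(1-\Delta)^{-d/4}$ or a classical pseudodifferential operator of order $-d/2$ with compactly supported kernel, and let $\sigma$ be its principal symbol. Let $V\in L\log L(\nu)$ be real. Then the form $\int V|\mathfrak Au|^2d\nu$ defines an operator $T_V\in\mathcal M$ on $L^2(\mathbb R^d)$, and every Dixmier trace satisfies*
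$$\operatorname{Tr}_\omega T_V=\frac1{(2\pi)^d}\int\!\!\int_{|\xi|=1}|\sigma(x,\xi)|^2\,\frac{V(x)}{\dim_\nu(x)}\,d\xi\,d\nu(x).$$
*If $V\ge0$, then $S_k(T_V)/\log k$ converges to this value.*

This is Connes' trace formula with $1/d$ replaced by $1/\dim_\nu(x)$. The case of Ahlfors regular $\nu$ is Rozenblum's conjecture.

**Method.** We estimate sums of reciprocal eigenvalues rather than single eigenvalues. Because the kernel is logarithmic, a constant factor lost in a length scale costs only an additive constant in such a sum. Crude partitions therefore give the exact leading coefficient.

The radius $\rho_n$ is of Otelbaev type. Adaptive partitions and asymptotic additivity are in the tradition of [BS, KN1], and circle averages are borrowed from the Gaussian free field [DS].

## 2. The radius $\rho_n$

In this section $\nu$ lives on $\mathbb R^d$. Constants depend only on the fixed data. Put $b_n=1$ if (U) is assumed, and $b_n=\log n$ if only (F) is assumed.

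By definition, $\nu(B(x,\rho_n(x)))\le1/n$. The function $\rho_n$ is $1$-Lipschitz, and on $X$ it decreases to $0$ as $n\to\infty$. By (F), $0\le\tau_n\le C\log n$ for $n\ge3$.

**Lemma 1.** *Let $n\ge3$.*

(a) *For every $x$,*
$$\int\Big(\log^+\frac{\rho_n(x)}{|x-y|}\Big)^2d\nu(y)\le \frac{Cb_n^2}{n}.$$

(b) *The set $X$ is covered by a family $\mathcal P_n$ of at most $C_1nb_n$ disjoint dyadic cubes $Q$ whose side lengths satisfy $\ell(Q)\le\rho_n(x)$ for all $x\in Q$.*

(c) *For $x\in X$, every limit point of $\tau_n(x)/\log n$ lies between $1/\overline{\dim}_\nu(x)$ and $1/\underline{\dim}_\nu(x)$.*

*Proof.* (a) The integral equals $2\int_0^\infty s\,\nu(B(x,e^{-s}\rho_n(x)))\,ds$. The measure of the ball is at most $\min(1/n,Ce^{-\alpha s})$ under (F), and at most $Ce^{-\alpha s}/n$ under (U).

(b) Consider half-open dyadic cubes of side at most $1$. Let $3Q$ be the union of $Q$ and its neighbours of the same size. Let $\mathcal P_n$ consist of the maximal cubes with $\nu(3Q)\le1/n$ that meet $X$. By (F) they cover $X$. For $x\in Q$ we have $B(x,\ell(Q))\subset3Q$, so $\ell(Q)\le\rho_n(x)$.

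To count these cubes, put $m=3^{-d}/n$ and $\mathcal G=\{Q:\nu(Q)>m\}$. A member of $\mathcal P_n$ either has side $1$, or has a parent that equals or neighbours a member of $\mathcal G$. Thus $\#\mathcal P_n\le C(1+\#\mathcal G)$. Each generation contains at most $1/m$ members of $\mathcal G$, and by (F) only $O(\log n)$ generations contain any. This proves (b) under (F).

Now assume (U), and put $\Sigma=\sum_{Q\in\mathcal G}\nu(Q)^{1/2}<\infty$. For $Q\in\mathcal G$, the heaviest of the $3^d$ cubes forming $3Q$ is also in $\mathcal G$. Hence $\sum_{\mathcal G}\nu(3Q)^{1/2}\le C\Sigma$. Cauchy–Schwarz gives
$$\Sigma^2\le C\Sigma\sum_{Q\in\mathcal G}\frac{\nu(Q)}{\nu(3Q)^{1/2}}=C\Sigma\int\sum_{Q\in\mathcal G,\ Q\ni x}\nu(3Q)^{-1/2}\,d\nu(x).$$
Fix $x$, and let $Q'$ be the smallest cube in the inner sum. For every $Q$ in that sum, (U) gives
$$m<\nu(3Q')\le C\big(\ell(Q')/\ell(Q)\big)^\alpha\nu(3Q).$$
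So the inner sum is bounded by a geometric series and is at most $Cm^{-1/2}$. Therefore $\#\mathcal G\le m^{-1/2}\Sigma\le C/m$.

(c) If $\nu(B(x,r))\le r^a$ for small $r$, then $\rho_n(x)\ge n^{-1/a}$ for large $n$. If $\nu(B(x,r))\ge r^a$ for small $r$, then $\rho_n(x)\le n^{-1/a}$ for large $n$. ∎

## 3. Proof of Theorem A

### Operator preliminaries

We use the following standard facts.

- $S_k$ is a norm, and $S_k(T)\le\sqrt k\,\|T\|_{HS}$.
- If $T\ge0$, then $S_k(T)$ is the maximum of $\sum_j\langle Te_j,e_j\rangle$ over orthonormal systems of at most $k$ vectors (Ky Fan).
- For compact self-adjoint operators, the number $n(s;T)$ of eigenvalues $\ge s>0$ satisfies Weyl's inequality
$$n(s+s';T+T')\le n(s;T)+n(s';T'). \tag{4}$$

We also need a remark on smooth kernels. Suppose a kernel is smooth near a product of two compact sets, each carrying a finite measure. Then the integral operator satisfies $\sum_ks_k^{1/2}\le C$, where $C$ depends on the measures only through their masses. To see this, cut off the kernel and expand it in a Fourier series. This writes the operator as a sum of rank-one operators with rapidly decreasing norms, and $T\mapsto\sum_k s_k(T)^{1/2}$ is subadditive. In particular, smooth kernels give trace class operators.

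The Dirichlet Green function of $\Omega$ is
$$G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+g(x,y),$$
where $g$ is smooth on $\Omega\times\Omega$ and harmonic in each variable. For $\mu\le C\nu$, let $G_\mu\ge0$ be the operator with kernel $G$ on $L^2(\mu)$. It equals $\iota\iota^*$, where $\iota:H_0^1(\Omega)\to L^2(\mu)$ is the embedding. Hence $N_\mu(\lambda)=n(1/\lambda;G_\mu)$.

The operator $\iota^*\iota$ has the same nonzero eigenvalues as $G_\mu$. Its quadratic form $\int|u|^2d\mu$ is additive and monotone in $\mu$. We write $G_E$ and $N_E$ when $\mu=\nu|_E$.

### The main estimate

**Proposition 2.** *For Borel $E\subset X$ and $n\ge3$,*
$$2\pi S_k(G_E)\ge\int_E\tau_n\,d\nu-C\nu(E)\qquad\text{if }k\ge C_1nb_n, \tag{5}$$
$$2\pi S_k(G_E)\le\int_E\tau_n\,d\nu+C\nu(E)+Cb_n\sqrt{k\nu(E)/n}\qquad\text{for all }k. \tag{6}$$

*Proof.* Let $\mu=\nu|_E$.

*Lower bound.* Apply Ky Fan's principle to the functions $\mu(Q)^{-1/2}1_Q$, where $Q\in\mathcal P_n$ and $\mu(Q)>0$. This gives
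$$S_k(G_E)\ge\sum_Q\frac1{\mu(Q)}\int_Q\int_QG\,d\mu\,d\mu .$$
For $x,y\in Q\cap X$ we have $|x-y|\le\sqrt2\rho_n(x)$, so $2\pi G(x,y)\ge\tau_n(x)-C$. This proves (5).

*Upper bound.* Fix $0<\varepsilon_0\le1/5$ with $\varepsilon_0<\operatorname{dist}(X,\partial\Omega)$. For $x\in X$, let $\eta_x$ be the uniform probability measure on the circle about $x$ of radius $r(x)=\varepsilon_0\rho_n(x)$. Put
$$G_1(x,y)=\iint G\,d\eta_x\,d\eta_y .$$
Averaging does not change $g$, and $\int\log|x'-z|\,d\eta_x(x')=\log\max(|x-z|,r(x))$. Therefore
$$2\pi G_1(x,y)=-\int\log\max(|x-z|,r(x))\,d\eta_y(z)+2\pi g(x,y). \tag{7}$$
The kernel $G_1$ is continuous. It is positive semidefinite because Green energies are nonnegative. Also $2\pi G_1(x,x)=\tau_n(x)+O(1)$. By Mercer's theorem, on $L^2(\mu)$,
$$2\pi S_k(G_1)\le2\pi\operatorname{tr}G_1\le\int_E\tau_n\,d\nu+C\nu(E).$$

It remains to bound $G-G_1$. The integral in (7) is at least $\log|x-y|$, with equality when $|x-y|\ge r(x)+r(y)$. Suppose instead that $|x-y|<r(x)+r(y)$. The Lipschitz property of $\rho_n$ then gives $|x-y|<\rho_n(x)/2$ and $r(y)<0.3\rho_n(x)$. So the integral is at most $\log\rho_n(x)$. In both cases,
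$$0\le2\pi(G-G_1)(x,y)\le\log^+\frac{\rho_n(x)}{|x-y|}.$$
By Lemma 1(a), $\|G-G_1\|_{HS}\le Cb_n\sqrt{\nu(E)/n}$ on $L^2(\mu)$. This proves (6). ∎

### Completion of the proof

We have
$$I(\Lambda)=\sum_k\Big(\frac1{\lambda_k}-\frac1\Lambda\Big)_+=\max_{k\ge0}\Big(S_k(G_\nu)-\frac k\Lambda\Big).$$
Use (5) with $k=\lceil C_1nb_n\rceil$, and maximise over $k$ in (6). For $\Lambda\ge1$ and $n\ge3$ this gives
$$L(n)-C-C\frac{nb_n}{\Lambda}\le2\pi I(\Lambda)\le L(n)+C+C\frac{\Lambda b_n^2}{n}.$$
Taking $n=\Lambda/\log\Lambda$ on the left and $n=\Lambda\log^2\Lambda$ on the right proves (1). Formula (2) follows from Lemma 1(c) and bounded convergence.

Now assume (U). Taking $n=\Lambda$ gives $2\pi I(\Lambda)=L(\Lambda)+O(1)$.

For large $k$, Proposition 2 with $n=k/C_1$ gives
$$k\,s_{2k}(G_E)\le S_{2k}(G_E)-S_k(G_E)\le C\sqrt{\nu(E)}.$$
Hence, for every Borel $E\subset X$,
$$N_E(\lambda)\le C\sqrt{\nu(E)}\,\lambda+C. \tag{8}$$

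For the lower bound on $N$, split each square of $\mathcal P_n$ into $16$ equal squares, and put $K=32C_1$. The small squares of mass at most $1/(Kn)$ have total mass at most $1/2$. If $x$ lies in any other small square, that square is contained in $B(x,\rho_n(x)/2)$, so $\rho_{Kn}(x)\le\rho_n(x)/2$. Thus
$$L(Kn)\ge L(n)+\tfrac12\log2.$$
Iterating, we find $K'$ such that, for large $\Lambda$,
$$1\le I(K'\Lambda)-I(\Lambda)\le N(K'\Lambda)/\Lambda.$$
Together with (8), this gives $N(\lambda)\asymp\lambda$. ∎

## 4. Proof of Theorem B

If (3) holds, then $I(e^T\Lambda)-I(\Lambda)\to T/(2\pi\delta)$, and Theorem A gives (D).

Conversely, assume (D). Fix any sequence $\Lambda_j\to\infty$ and a free ultrafilter $\mathcal U$ on the indices. For $t>0$ and Borel $E\subset X$, define
$$m_t(E)=\lim_{t'\downarrow t}\ \lim_{\mathcal U}\frac{N_E(t'\Lambda_j)}{\Lambda_j}.$$
This is nondecreasing in $E$ and in $t$, and right-continuous in $t$. By (8),
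$$m_t(E)\le Ct\sqrt{\nu(E)}. \tag{9}$$
A self-adjoint trace class operator satisfies $n(s;T)=o(1/s)$. So by (4), adding such an operator to $G_E$ does not change the limit defining $m_t(E)$.

**Step 1: $m_t$ is a measure.** Let $F_1,F_2$ be disjoint compact sets. The off-diagonal blocks of $G_{F_1\cup F_2}$ have smooth kernels. Hence
$$m_t(F_1\cup F_2)=m_t(F_1)+m_t(F_2).$$

Next let $F\subset E$, and let $b,b'>1$ satisfy $1/b+1/b'=1$. Apply (4) to the operators $\iota^*\iota$ and use (9). This gives
$$m_t(E)\le m_{bt}(F)+Cb't\sqrt{\nu(E\setminus F)}.$$
Given disjoint Borel sets $E_1,E_2$, approximate each from inside by compact sets. The last two displays yield
$$m_t(E_1\cup E_2)\le m_{bt}(E_1)+m_{bt}(E_2),\qquad m_t(E_1)+m_t(E_2)\le m_{bt}(E_1\cup E_2).$$
Letting $b\downarrow1$ proves finite additivity. By (9), $m_t$ is countably additive and absolutely continuous with respect to $\nu$. Write $m_t=W_t\,\nu$.

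**Step 2: $m_{at}(X)=a\,m_t(X)$ for every essential ratio $a$.** Let $F$, $f$ and $\varepsilon$ be as in the definition of an essential ratio. Put $\mu(A)=\nu(f(A))$ for $A\subset F$.

The operator $G_{f(F)}$ is unitarily equivalent to the operator on $L^2(\mu)$ with kernel $G(f(x),f(y))$. This kernel differs from $G(x,y)$ by a function that is smooth near $F\times F$, because $|f(x)-f(y)|/|x-y|$ extends to a smooth positive function there. Since $e^{-\varepsilon}a\nu|_F\le\mu\le e^\varepsilon a\nu|_F$, we obtain
$$m_{e^{-\varepsilon}at}(F)\le m_t(f(F))\le m_{e^\varepsilon at}(F). \tag{10}$$

We claim that $aW_t\le W_s$ almost everywhere whenever $s>at$. If not, there are numbers $0\le u<v$ and a set $E$ of positive measure on which $W_s\le u$ and $aW_t\ge v$. Choose $\varepsilon$ with $e^\varepsilon at<s$ and $e^{-\varepsilon}v>u$. Take $F$ and $f$ for this $E$ and $\varepsilon$. Both $F$ and $f(F)$ lie in $E$, so
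$$u\,\nu(F)\ge m_s(F)\ge m_t(f(F))\ge\frac va\,\nu(f(F))\ge e^{-\varepsilon}v\,\nu(F).$$
This is a contradiction.

The same argument, using the left half of (10), shows that $aW_t\ge W_s$ almost everywhere whenever $s<at$. Integrating both inequalities gives
$$a\,m_t(X)\le m_{at'}(X)\quad\text{and}\quad m_{at}(X)\le a\,m_{t'}(X)\qquad\text{for }t'>t.$$
Letting $t'\downarrow t$ completes the step.

**Step 3: the constant.** The numbers $a$ satisfying $m_{at}(X)=a\,m_t(X)$ for all $t$ form a group. This group is dense because $\nu$ is non-lattice. By monotonicity, $m_t(X)=\kappa t$ for some $\kappa\ge0$. Since this function is continuous,
$$\lim_{\mathcal U}N(t\Lambda_j)/\Lambda_j=\kappa t\qquad\text{for all }t>0.$$
The functions on the left are monotone in $t$, so the convergence is locally uniform. Thus
$$\lim_{\mathcal U}\big(I(e^T\Lambda_j)-I(\Lambda_j)\big)=\lim_{\mathcal U}\int_1^{e^T}\frac{N(t\Lambda_j)}{\Lambda_j}\frac{dt}{t^2}=\kappa T .$$
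By Theorem A and (D), $|2\pi\kappa T-T/\delta|\le C+o(T)$. Hence $\kappa=1/(2\pi\delta)$. The sequence $\Lambda_j$ was arbitrary, so (3) holds. ∎

## 5. Proof of Theorem C

For a word $w=i_1\dots i_m$, write
$$f_w=f_{i_1}\circ\dots\circ f_{i_m},\qquad p_w=p_{i_1}\cdots p_{i_m},\qquad \nu_w=(f_w)_*\nu,\qquad r_w=\max_X|f_w'|.$$
The standard bounded distortion estimates state that, uniformly in words $v,w$ and points $x,y\in X$,
$$|f_w'(x)|\asymp r_w,\qquad|f_w(x)-f_w(y)|\asymp r_w|x-y|,\qquad r_{vw}\asymp r_vr_w .$$

### Part (a)

**Condition (U).** Choose words $u,v$ with $f_u(X)\cap f_v(X)=\emptyset$, and put $\theta=1-\min(p_u,p_v)$. Given $0<R\le1$, let $\mathcal W$ be the set of minimal words $w$ with $\operatorname{diam}f_w(X)<R/2$. Then $\nu=\sum_{\mathcal W}p_w\nu_w$, and $r_w\ge cR$ for $w\in\mathcal W$.

For a fixed small $\eta\in(0,1/2)$, no ball $B(x,\eta R)$ can meet both $f_{wu}(X)$ and $f_{wv}(X)$. Thus $\nu_w(B(x,\eta R))\le\theta$. Moreover, if $f_w(X)$ meets $B(x,\eta R)$, then it lies in $B(x,R)$. Summing over $\mathcal W$ gives
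$$\nu(B(x,\eta R))\le\theta\,\nu(B(x,R)).$$
Iteration proves (U).

**Condition (D).** For $t\in\mathbb R$, write $\tau(x,t)=\tau_{e^t}(x)$. By (U),
$$|\tau(x,t)-\tau(x,s)|\le C(1+|t-s|). \tag{11}$$
Let $\omega$ be a sequence of independent letters with law $(p_i)$. Let $\pi\omega\in X$ be the point it codes, and let $S$ be the shift. Put
$$D_w=\frac{d\nu_w}{d\nu}\le\frac1{p_w},\qquad Z_m(\omega)=\log D_{\omega_1\dots\omega_m}(\pi\omega).$$
Pushing $\nu_w=D_w\nu$ forward by $f_i$ gives $D_{iw}=(D_w\circ f_i^{-1})D_i$. Hence $Z_m=\sum_{j<m}Z_1\circ S^j$.

The functions $g_i=p_iD_i$ sum to $1$ almost everywhere. The variable $Z_1$ is integrable, with mean
$$h:=\mathbb EZ_1=H-\sum_i\int g_i\log\frac1{g_i}\,d\nu . \tag{12}$$
This is the projection entropy of [FH]. By the ergodic theorem, $\mathbb E|Z_m-mh|=o(m)$.

Fix $m$. Put $w=\omega_1\dots\omega_m$, $y=\pi S^m\omega$ and $x=\pi\omega=f_w(y)$. Both $x$ and $y$ have law $\nu$, and given $w$ the point $x$ has law $\nu_w$. Define
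$$z(r)=\log\frac{\nu_w(B(x,r))}{\nu(B(x,r))},\qquad Z^*=\sup_{r>0}|z(r)| .$$
By differentiation of measures, $z(r)\to Z_m$ almost surely as $r\to0$. We have $z(r)\le\log(1/p_w)$. The maximal inequality for Radon measures [Ma, Theorem 2.19] gives $\mathbb P(\inf_rz(r)<-s)\le Ce^{-s}$. Hence $Z^*$ is integrable.

Bounded distortion gives
$$e^{-z(r)}\,\nu\big(B(y,r/(Cr_w))\big)\le\nu(B(x,r))\le e^{-z(r)}\,\nu\big(B(y,Cr/r_w)\big). \tag{13}$$
The radii $\rho_n(x)$ and $\rho_n(y)$ tend to $0$. So (13) implies that, almost surely, for all large $t$,
$$\tau(y,t-Z_m-1)-C\le\tau(x,t)-\log\frac1{r_w}\le\tau(y,t-Z_m+1)+C.$$
Put
$$\Delta_t=\tau(x,t)-\log\frac1{r_w}-\tau(y,t-Z_m).$$
By (11), $\limsup_t|\Delta_t|\le C$ almost surely, with $C$ independent of $m$.

Using $|z(r)|\le Z^*$ in (13) instead, the same reasoning gives $|\Delta_t|\le C_m(1+Z^*)$ for all $t$. The reverse Fatou lemma now yields $\limsup_t\mathbb E|\Delta_t|\le C$.

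By the chain rule, $\mathbb E\log(1/r_w)=m\chi+O(1)$. Using (11) once more, we obtain
$$\limsup_{t\to\infty}\big|L(e^t)-L(e^{t-mh})-m\chi\big|\le C+C\,\mathbb E|Z_m-mh|=o(m).$$
Since $L$ is nondecreasing and $\chi>0$, this forces $h>0$. It proves (D) with $\delta=h/\chi$ along $T=mh$, and (11) extends it to all $T$.

Finally, (D) implies $L(n)/\log n\to\chi/h$. By exact dimensionality and Lemma 1(c), this limit is also $1/\dim\nu$. So $\delta=\dim\nu$.

### Part (b)

By part (a) and Theorem B, it suffices to show that $\nu$ is non-lattice.

Suppose first that $\dim\nu=H/\chi$, so that $h=H$. By (12), each $g_i$ takes only the values $0$ and $1$ almost everywhere. Hence $Z_1=\log(1/p_{\omega_1})$ almost surely. It follows that each set $X_w=\{D_w=1/p_w\}$ has full $\nu_w$-measure, and $\nu=p_w\nu_w$ on $X_w$.

Fix a letter $i$ and a set $E$ of positive measure. Martingale convergence gives a word $w$ with $\nu_w(E)>1-p_i/2$. Since $\nu_w\ge p_i\nu_{wi}$, both $\nu_w(E)$ and $\nu_{wi}(E)$ exceed $1/2$. So there is a compact $Y\subset X$ with $\nu(Y)>0$ such that
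$$f_w(Y)\subset E\cap X_w,\qquad f_{wi}(Y)\subset E\cap X_{wi}.$$
On $F=f_w(Y)$, the conformal map $f_{wi}\circ f_w^{-1}$ multiplies $\nu$ by exactly $p_i$. Thus every $p_i$ is an essential ratio, and by assumption these generate a dense group.

Suppose next that $\nu$ is absolutely continuous on an affine subspace of dimension $k\in\{1,2\}$. Given $E$ and $\varepsilon$, shrink $E$ so that the density is positive on it and varies by a factor of at most $e^\varepsilon$. Given $a>0$, let $f$ be the dilation by $a^{1/k}$ about a Lebesgue density point of $E$. Then $E\cap f^{-1}(E)$ has positive measure, and we take $F$ to be a compact subset of positive measure. So every $a>0$ is an essential ratio.

### Part (c)

Let $\nu$ be the normalised measure $\mathcal H^\delta|_X$. We use two standard consequences of expansion and bounded distortion [Su].

First, $\nu(B(x,r))\asymp r^\delta$ for $x\in X$ and $r\le1$. This gives (U). It also gives $L(n)=\delta^{-1}\log n+O(1)$, and hence (D).

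Second, for every $x\in X$ and every small $r$, some inverse branch or group element maps a disc of fixed radius centred on $X$ into $B(x,r)$, with derivative of modulus at least $cr$.

Fix $z\in X$. Its backward orbit, or its group orbit, is dense in $X$. We may therefore precompose the maps just described with one of finitely many inverse branches or group elements. This gives a disc $D$ centred at $z$ and, for every $x\in X$ and small $r$, a conformal map
$$\phi:D\to B(x,r),\qquad\phi(X\cap D)\subset X,\qquad|\phi'|\ge cr .$$

**Claim.** *Let $g$ be conformal near $z$ and map points of $X$ into $X$. Suppose $g(z)=z$ and $|g'(z)|<1$. Then $a=|g'(z)|^\delta$ is an essential ratio.*

*Proof.* By Cauchy's estimates, the functions $\log|\phi'|$ are uniformly Lipschitz near $z$. Given $\varepsilon$, we can therefore choose a disc $D'\subset D$ centred at $z$, with $g(D')\subset D'$, such that each map $f=\phi\circ g\circ\phi^{-1}$ satisfies
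$$e^{-\varepsilon}a\le|f'|^\delta\le e^\varepsilon a\qquad\text{on }\phi(D').$$

Let $x$ be a $\nu$-density point of $E$. The set of $y\in X\cap D'$ with $\phi(y)\notin E$ or $\phi(g(y))\notin E$ has measure at most $Cr^{-\delta}\nu(B(x,r)\setminus E)$. This tends to $0$ with $r$, while $\nu(D')>0$.

So for small $r$ there is a compact $Y\subset X\cap D'$ of positive measure with $\phi(Y)\cup\phi(g(Y))\subset E$. Take $F=\phi(Y)$. The claim follows from $\mathcal H^\delta(f(A))=\int_A|f'|^\delta d\mathcal H^\delta$. ∎

For a Kleinian group, apply the claim to loxodromic elements at their attracting fixed points. There $-\log|g'(z)|$ is the translation length. For a non-elementary group, these lengths lie in no discrete subgroup of $\mathbb R$ [Ki].

For a rational map, apply the claim to inverse branches at repelling periodic points. Suppose the map is not conjugate to a monomial. Then the number of primitive repelling cycles with multiplier of modulus below $t$ is asymptotic to $\operatorname{Li}(t^\delta)$ [OW, Theorem 1.1]. So these moduli cannot lie in a geometric progression. If the map is conjugate to a monomial, then $X$ is a circle, and the Möbius maps preserving it give every ratio in $(0,1)$.

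In all cases $\nu$ is non-lattice, and Theorem B applies.

### Part (d)

Let $\nu$ be the self-similar measure on $[0,1]\subset\Omega$ for the maps $rx$ and $1-r+rx$ with equal weights, where $r\le1/3$. Put $\ell=\log(1/r)$. The constants below do not depend on $r$.

If the codes of $x$ and $y$ share exactly $j$ initial letters, then $|x-y|=r^j|x'-y'|$ for rescaled points $x',y'$, one in $[0,\frac13]$ and the other in $[\frac23,1]$. Therefore
$$2\pi G_\nu=\ell J+B,\qquad J=\sum_{i\ge1}2^{-i}\mathbb E_i,\qquad B=\sum_{j\ge-1}B_j .$$
Here $\mathbb E_i$ is conditional expectation on the cylinders of length $i$, and $B_{-1}$ has kernel $2\pi g$. The operator $B_0$ has kernel $-\log|x-y|$ between the two first-level cylinders and zero elsewhere. For $j\ge1$, $B_j$ is an orthogonal sum of $2^j$ copies of $2^{-j}B_0$.

By the remark on smooth kernels, $\sum_ks_k(B_j)^{1/2}\le C2^{j/2}$ and $\|B_j\|\le C2^{-j}$. Hence
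$$s_{2^i}\Big(\sum_{j\le i}B_j\Big)\le C2^{-i},\qquad\Big\|\sum_{j>i}B_j\Big\|\le C2^{-i}.$$
So $s_m(B)\le C/m$ whenever $m$ is a power of two.

The Haar basis diagonalises $J$, and for such $m$ we have $s_k(J)=1/(4m)$ for $4m<k\le8m$. Weyl's inequalities give
$$\Big|\frac{2\pi}{\lambda_k}-\frac{\ell}{4m}\Big|\le \frac Cm\qquad\text{for }k=5m\text{ and }k=7m.$$
Thus $2\pi k/\lambda_k$ stays within $7C$ of $5\ell/4$ along one sequence, and within $7C$ of $7\ell/4$ along another. For small $r$ it cannot converge, so neither can $N(\lambda)/\lambda$. ∎

## 6. Proof of Theorem D

Put $c(x)=(2\pi)^{-d}\int_{|\xi|=1}|\sigma(x,\xi)|^2d\xi$. We use two standard facts about pseudodifferential kernels (see [St, Ch. VI] and [GVF, Ch. 7]).

First, the kernel $a$ of $\mathfrak A$ decays rapidly away from the diagonal and satisfies
$$|a(x,z)|\le C|x-z|^{-d/2},\qquad|\nabla_xa(x,z)|\le C|x-z|^{-d/2-1}.$$
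Second, $\mathfrak A\mathfrak A^*$ has order $-d$, and its kernel satisfies, locally uniformly,
$$K(x,y)=\int a(x,z)\overline{a(y,z)}\,dz=c(x)\log\frac1{|x-y|}+O(1).$$

Take $|x-y|=r/2$ with $0<r\le1$. The part of this integral over $|x-z|\le r$ is $O(1)$. On the remaining part, replacing $a(y,z)$ by $a(x,z)$ costs $O(1)$, by the gradient bound. Therefore, for $x\in X$,
$$\int_{|x-z|>r}|a(x,z)|^2dz=c(x)\log\frac1r+O(1). \tag{14}$$

**Bounded weights.** Let $0\le V\le1$, put $\mu=V\nu$, and write $|\mu|$ for its mass. Let $A:L^2(\mathbb R^d)\to L^2(\mu)$ have kernel $a$. Split $A=A_1+A_2$, where $A_1$ keeps the part of the kernel with $|x-z|>\rho_n(x)/5$. By (14),
$$\|A_1\|_{HS}^2\le\int c\,\tau_n\,d\mu+C|\mu| .$$

Since $\rho_n$ is $1$-Lipschitz, the kernel of $A_2A_2^*$ vanishes unless $|x-y|\le\rho_n(x)/2$. In that range its modulus is at most
$$C\int_{|x-z|\le\rho_n(x)}|x-z|^{-d/2}|y-z|^{-d/2}dz\le C\log\frac{\rho_n(x)}{|x-y|}.$$
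Lemma 1(a) gives $\|A_2A_2^*\|_{HS}\le C\sqrt{|\mu|/n}\,\log n$. In particular $A$ is bounded, and $T_V=A^*A$.

The quantity $S_k(AA^*)^{1/2}$ is the supremum of $\|PA\|_{HS}$ over orthogonal projections $P$ of rank at most $k$. It is therefore a norm in $A$, and
$$S_k(T_V)^{1/2}\le\Big(\int c\,\tau_n\,d\mu+C|\mu|\Big)^{1/2}+C\Big(\sqrt{k|\mu|/n}\,\log n\Big)^{1/2}. \tag{15}$$
The proof of (5), applied to the kernel $K$ of $AA^*$, gives
$$S_k(T_V)\ge\int c\,\tau_n\,d\mu-C\qquad\text{if }k\ge C_1n\log n. \tag{16}$$

Take $n=k\log^2k$ in (15) and $n=k/\log^2k$ in (16). Lemma 1(c) and bounded convergence give
$$\lim_{k\to\infty}\frac{S_k(T_V)}{\log k}=\int\frac{c(x)V(x)}{\dim_\nu(x)}\,d\nu(x). \tag{17}$$
By scaling, (17) holds for every bounded $V\ge0$.

**General weights.** Apply (15) with $V=1_E$ and $n=3k/\nu(E)$, and use $\tau_n\le C\log n$. This gives
$$\|T_{1_E}\|_{\mathcal M}\le C\psi(\nu(E)),\qquad\text{where }\psi(m)=m\log(3/m).$$

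Let $0\le V\in L\log L(\nu)$. For $0\le m\le1$ and $s\ge0$ we have
$$\psi(m)\le C\big(m+(2+s)^{-2}\big)\log(2+s).$$
Hence $\int_0^\infty\psi(\nu\{V>s\})\,ds<\infty$. As quadratic forms, $T_V=\int_0^\infty T_{1_{\{V>s\}}}\,ds$. By Ky Fan's principle, $T_V\in\mathcal M$ and
$$\|T_V-T_{\min(V,j)}\|_{\mathcal M}\le C\int_j^\infty\psi(\nu\{V>s\})\,ds\longrightarrow0\qquad(j\to\infty).$$
Since $\dim_\nu\ge\alpha$, the right side of (17) also passes to the limit. So (17) holds for $V$.

Every Dixmier trace is linear on $\mathcal M$. On a positive operator it equals $\lim S_k/\log k$ whenever that limit exists. Writing $V=V_+-V_-$ completes the proof. ∎
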